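\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\m{\mathbb} \def\mcal{\mathcal} \def\lam{\lambda} \def\eps{\epsilon}
\def\p{\partial} \def\ls{\lesssim} \def\gs{\gtrsim}
\def\la{\langle} \def\ra{\rangle} \def\wt{\widetilde} \def\D{\mathcal{D}}
\def\be{\begin{equation}} \def\ee{\end{equation}}

\begin{document}
\title{Global Well-posedness, Blow-up and Exceptional Set of the Cauchy Problem for the Hirota--Satsuma System on $\mathbb{T}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when the Hirota--Satsuma system
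\[
u_t+au_{xxx}=-6auu_x+cvv_x+f,\qquad v_t+v_{xxx}=-3uv_x+g
\]
on $\m T$ is globally regular in the range $a>1$, $c>0$, where the $H^1$ energy is indefinite. The answer is arithmetic. Every smooth solution with smooth forces $f,g$ is global if and only if $a$ belongs to neither of the sequences
\[
\mcal A_1=\Big\{\frac{m^2+m+1}{(m-1)^2}: m=2,3,\dots\Big\},\qquad
\mcal A_2=\Big\{\frac{n+1}{n-2}: n=3,4,\dots\Big\}.
\]
For $a\in\mcal A_1\cup\mcal A_2$, an arbitrarily small smooth force produces a singularity in finite time, although the $L^2$ norm is subcritical and stays bounded. For the unforced system and every $a\notin\mcal A_1$, we prove global well-posedness in $H^s_0(\m T)\times H^s(\m T)$ in the whole range of $s$ covered by the local theory of Yang and Zhang. No Diophantine condition is needed when $s\geq1$.
\end{abstract}

\section{Introduction}
\subsection{The Hirota--Satsuma system}
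We consider the system of Hirota and Satsuma \cite{HS81} on $\m T=\m R/(2\pi\m Z)$,
\be\label{HS}
\left\{\begin{array}{rcl}
u_t+au_{xxx}&=&-6auu_x+cvv_x+f,\\[2pt]
v_t+v_{xxx}&=&-3uv_x+g,\\[2pt]
(u,v)|_{t=0}&=&(u_0,v_0).
\end{array}\right.
\ee
All functions are real, $c>0$, and the forces $f,g$ belong to $C^\infty(\m T\times[0,\infty))$. The mean
\[
\beta(t)=\frac1{2\pi}\int_{\m T}u(x,t)\,dx
\]
is determined for all $t\ge0$ by $u_0$ and $f$. When $f=g=0$, it is constant, and so is $\int u^2+\frac c3v^2\,dx$. There is also a conserved energy with quadratic part $\int(1-a)u_x^2+cv_x^2\,dx$. This energy controls the $H^1$ norm if $a<1$, and it is indefinite if $a>1$. Our question is whether solutions are global when $a>1$.

\subsection{Literature review}
On $\m R$, the unforced problem with $a>1$ is locally well-posed in $L^2$, hence global \cite{YZR}; see \cite{Dei} for unequal regularities. On $\m T$, resonances raise the regularity required by the local theory. Oh \cite{Oh09} discovered, for the Majda--Biello system, that the threshold depends on Diophantine properties of the dispersion ratio. For (\ref{HS}), Angulo \cite{Ang04} obtained local solutions in $H^1$ and global ones for $a<1$. The sharp bilinear estimates are due to Yang and Zhang \cite{YZ}. To state their result, let $H^s_0$ be the mean-zero subspace of $H^s$, let $\mu(\cdot)$ be the irrationality exponent, and put
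\[
\mcal H^s=H^s_0(\m T)\times H^s(\m T),\qquad
s_a=\left\{\begin{array}{cl}\frac12\big(\mu(\sqrt{12a-3})-1\big)&\text{if } 2\le\mu(\sqrt{12a-3})<3,\\[2pt] 1&\text{otherwise.}\end{array}\right.
\]

\begin{theorem}[{\cite[Theorems A.1 and A.2]{YZ}}]\label{Thm, YZ}
Let $f=g=0$ and $a\in[\frac14,\infty)\setminus\{1\}$.
\begin{enumerate}[(1)]
\item If $s\geq1$ or $s>s_a$, then (\ref{HS}) is analytically locally well-posed in $\mcal H^s$. The lifespan depends only on the norm of the data, and uniqueness holds in a Fourier restriction space.
\item If $a<1$, $c>0$ and $s\geq1$, then these solutions are global.
\end{enumerate}
\end{theorem}

Ba\c{s}ako\u{g}lu and G\"urel \cite{BG} proved smoothing estimates for (\ref{HS}) and, for almost every $a\in(\frac14,1)$, constructed a global attractor for the forced and damped system. For the Majda--Biello system, Wang and Yang studied the effect of the mean \cite{WY1} and obtained global well-posedness down to Oh's threshold \cite{WY2}. These global results rely on a definite energy. When $a>1$, the conserved $L^2$ norm lies between one half and one derivative below Theorem \ref{Thm, YZ}(1), and we are not aware of any global result on $\m T$.

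\subsection{Exceptional set}
From now on $a>1$. Define $\theta>2$, $\lam>1$ and a quadratic form $Q$ by
\be\label{theta}
\theta=\lam+\frac1\lam=\frac{2a+1}{a-1},\qquad Q(k,k')=k^2-\theta kk'+k'^2=(k'-\lam k)\Big(k'-\frac k\lam\Big).
\ee
The waves of $v$ at the frequencies $k<k'$ resonate with the wave of $u$ at the frequency $k'-k$ exactly when $Q(k,k')=(\theta+4)\beta$; see (\ref{link phase}). The following parameters are those for which such resonances form an infinite chain.

\begin{definition}\label{Def, E}
The exceptional set $\mcal E$ consists of the pairs $(a,\beta)$ of the following two kinds.
\begin{enumerate}[(i)]
\item $a=\frac{m^2+m+1}{(m-1)^2}$ for an integer $m\geq2$, and $\beta=0$. Here $\lam=m$.
\item $a=\frac{n+1}{n-2}$ for an integer $n\geq3$, and $\beta=\frac{k^2-nkk'+k'^2}{n+4}$ for some integers $1\leq k<k'$. Here $\theta=n$ and $\beta\neq0$.
\end{enumerate}
The values of $a$ in (i) and (ii) form the sets $\mcal A_1=\{7,\frac{13}4,\frac73,\dots\}$ and $\mcal A_2=\{4,\frac52,2,\dots\}$.
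\end{definition}

\subsection{Main results}
The first theorem shows that a singularity can only form on $\mcal E$.

\begin{theorem}\label{Thm, global}
Let $a>1$, $c>0$, and let $u_0,v_0,f,g$ be smooth. If the smooth solution of (\ref{HS}) has a finite maximal lifespan $T$, then $(a,\beta(T))\in\mcal E$. In particular, the solution is global if $a\notin\mcal A_1\cup\mcal A_2$, or if $f=g=0$ and $(a,\beta(0))\notin\mcal E$.
\end{theorem}

The second shows that every point of $\mcal E$ occurs.

\begin{theorem}\label{Thm, blowup}
Let $(a,\beta_*)\in\mcal E$, $c>0$, $\varepsilon>0$, $s<1$ and $n\in\m N$. There exist $T\in(0,\varepsilon)$, data $u_0=\beta_*$ and $v_0=\alpha\cos kx$ with $\|v_0\|_{H^s}<\varepsilon$, and a force $f\in C_c^\infty(\m T\times[0,\infty))$ with $\|f\|_{C^n}<\varepsilon$, such that the solution of (\ref{HS}) with $g=0$ is smooth on $\m T\times[0,T)$ and
\[
\beta(T)=\beta_*,\qquad \limsup_{t\to T^-}\|v_x(t)\|_{L^1(\m T)}=\infty .
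\]
\end{theorem}

\begin{corollary}[Classification]
Let $a>1$ and $c>0$. The system (\ref{HS}) has a global smooth solution for all smooth data and all smooth forces if and only if $a\notin\mcal A_1\cup\mcal A_2$.
\end{corollary}

The problem is subcritical, since its scaling regularity is $H^{-3/2}$ and the solutions in Theorem \ref{Thm, blowup} are bounded in $H^\sigma$ for every $\sigma<\frac12$. For the unforced problem we also reach rough data.

\begin{theorem}\label{Thm, GWP}
Let $f=g=0$, $c>0$ and $a\in(1,\infty)\setminus\mcal A_1$. If $s\geq1$ or $s>s_a$, then (\ref{HS}) is analytically globally well-posed in $\mcal H^s$.
\end{theorem}

This includes Liouville values of $a$. It also includes all non-integer rational $\lam$, for which there are arbitrarily long chains of exact resonances. Table \ref{Table} collects the results. One case remains open: we do not know whether the \emph{unforced} system blows up when $(a,\beta)\in\mcal E$. The force is used in an essential way in Theorem \ref{Thm, blowup}.

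\begin{table}[!ht]
\renewcommand\arraystretch{1.3}
\centering
\begin{tabular}{|c|c|c|c|}\hline
$a>1$, $c>0$ & $a\notin\mcal A_1\cup\mcal A_2$ & $a\in\mcal A_2$ & $a\in\mcal A_1$\\\hline
smooth data and forces & global & blow-up occurs & blow-up occurs\\\hline
unforced, in $\mcal H^s$ ($s\geq1$ or $s>s_a$) & global & global & open\\\hline
\end{tabular}
\caption{Global behavior of (\ref{HS}) on $\m T$}\label{Table}
\end{table}

Several tools come from earlier work. Differentiation by parts follows Babin, Ilyin and Titi \cite{BIT} and Erdo\u{g}an and Tzirakis \cite{ET}, and was applied to (\ref{HS}) in \cite{BG}. The a priori estimate combines the Manley--Rowe relations for three waves with a corrected energy as in \cite{CKSTT03}. The arithmetic lemma is an elementary case of Pisot's determinant argument \cite{Pis}. Cascades along resonant frequencies go back to \cite{CKSTT10}. Singularities built by amplifying one scale after another appear in Tao's averaged Navier--Stokes equation \cite{Tao16} and, with a force, in the work of C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}; see also \cite{ABC,Pal}. Selecting interactions by a rapidly oscillating control is a classical device of control theory, see e.g.\ \cite{AS}.

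\subsection{Organization of the paper}
Section \ref{Sec, res} introduces the resonance functions, and Section \ref{Sec, chains} studies chains of resonances. The two main estimates are stated in Section \ref{Sec, est} and proved in Section \ref{Sec, proofs}. Theorem \ref{Thm, global} is proved in Section \ref{Sec, global} and Theorem \ref{Thm, blowup} in Section \ref{Sec, blowup}. Appendix \ref{App} derives Theorem \ref{Thm, GWP}.

\section{Local solutions and resonance functions on $\m T$}\label{Sec, res}

\begin{lemma}\label{Lemma, local}
For smooth data and forces, (\ref{HS}) has a unique maximal smooth solution. If its lifespan is finite, then its $H^2$ norm is unbounded.
\end{lemma}
\begin{proof}
Let $\p_x^{-1}$ be the Fourier multiplier $(ik)^{-1}$ for $k\ne0$ and $0$ for $k=0$. Set $U=u-\frac{c}{2(a-1)}\p_x^{-2}(v^2)$. Since $2vv_{xxx}=\p_x^3(v^2)-3\p_x(v_x^2)$, the first equation becomes
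\[
U_t+aU_{xxx}+6auU_x=f-\frac{c}{2(a-1)}\Big[6au\,\p_x^{-1}(v^2)+3\p_x^{-1}(v_x^2)+\p_x^{-2}(2vg-6uvv_x)\Big].
\]
The right-hand side is a smooth map of $(U,v)\in H^s\times H^s$ into $H^s$ for $s\geq2$, with tame bounds. Thus $(U,v)$ solves a diagonal system of dispersive transport equations with a source of order zero, and the classical energy method \cite{Kato} applies.
\end{proof}

Write $u=\beta+\sum_{k\neq0}u_ke^{ikx}$ and $v=\sum_kv_ke^{ikx}$. A \emph{mode} $p$ is a frequency $k_p$ together with a type, $u$ or $v$. There is no $u$-mode of frequency zero. We denote by $w_p$ and $F_p$ the corresponding coefficients of $(u,v)$ and $(f,g)$, and we set $\la k\ra=1+|k|$ and $\la p\ra=\la k_p\ra$. Put
\[
(\phi_p,\omega_p)=(ak_p^3,\ ak_p^3-6a\beta k_p)\ \text{ for $u$-modes},\qquad
(\phi_p,\omega_p)=(k_p^3,\ k_p^3-3\beta k_p)\ \text{ for $v$-modes}.
\]
With $\D_p=\p_t-i\omega_p$ and $\D w_p=\D_pw_p$, the system reads
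\be\label{Fourier}
\D w_p=\sum_{k_q+k_r=k_p}n_{pqr}\,w_qw_r+F_p ,
\ee
where the sum is over unordered pairs of inputs. The coefficient $n=n_{pqr}$ is $-6aik_p$ for $uu\to u$ and $cik_p$ for $vv\to u$, both halved if $q=r$. It is $-3ik_r$ for $uv\to v$, where $r$ is the $v$-input. There are no other terms.

The \emph{resonance function} of a triad $(p,q,r)$ is $H=\phi_q+\phi_r-\phi_p$, and we write $\omega_q+\omega_r-\omega_p=H+\beta H'$. Let $N$ be the largest modulus of the three frequencies. Reverse the sign of $k_p$, so that the frequencies add up to zero.
\begin{itemize}
\item For a triad with a $u$-frequency $\ell$ and $v$-frequencies $k_1,k_2$,
\[
H=\frac{a-1}{\lam}\,\ell\,(k_1+\lam k_2)(k_2+\lam k_1),\qquad H'=-(6a-3)\ell .
\]
We set $d=\min\{|k_1+\lam k_2|,|k_2+\lam k_1|\}$.
\item For a triad with $u$-frequencies $\ell_1,\ell_2,\ell_3$, we have $H=3a\ell_1\ell_2\ell_3$ and $H'=0$. We let $\ell$ be the frequency of least modulus and set $d=N$.
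\end{itemize}
In both cases
\be\label{size H}
|H|\sim|\ell|Nd,\qquad |H'|\ls|\ell|,\qquad d\sim N\ \text{ if one of the frequencies is much smaller than }N.
\ee
If $H\neq0$, then any two functions $x_q(t),x_r(t)$ satisfy
\be\label{dbp}
n\,x_qx_r=\D_p\Big(\frac{n}{iH}x_qx_r\Big)-\frac n{iH}\big(x_r\D x_q+x_q\D x_r\big)-\beta\frac{nH'}{H}x_qx_r .
\ee
We call $\frac n{iH}x_qx_r$ the \emph{boundary term}, and the other expressions the \emph{derivative terms} and the \emph{mean term}. The same identity holds for products of three factors.

\begin{definition}
Let $\eta=\frac12\min\{1,\lam-1\}$. A \emph{link} is a pair $(k,k')$ of positive integers with $|k'-\lam k|<\eta$. Its modes are $v_k$, $v_{k'}$ and $u_\ell$, where $\ell=k'-k$. A triad is \emph{near-resonant} if $d<\eta$, that is, if it consists of the modes of a link up to signs.
\end{definition}

In a link, $k\sim k'\sim\ell>0$, and each of the three numbers determines the other two. Hence the links form disjoint maximal \emph{chains} $k_0<k_1<\cdots$, finite or infinite. Each mode of positive frequency belongs to at most one chain and to at most two links. A link contributes the terms
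\be\label{link terms}
-3ik\,u_\ell v_k\ \text{ to }\D v_{k'},\qquad -3ik'\,\overline{u_\ell}\,v_{k'}\ \text{ to }\D v_k,\qquad ic\ell\,\overline{v_k}\,v_{k'}\ \text{ to }\D u_\ell .
\ee
Since $6a-3=(a-1)(\theta+4)$, the phase of the link is
\be\label{link phase}
\omega_{u_\ell}+\omega_{v_k}-\omega_{v_{k'}}=(a-1)\,\ell\,\big[Q(k,k')-(\theta+4)\beta\big].
\ee

\section{Arithmetic of the chains}\label{Sec, chains}

Consider consecutive links $(k_j,k_{j+1})$ and $(k_{j+1},k_{j+2})$. Write $Q_j=Q(k_j,k_{j+1})$ and $\delta_j=k_{j+1}-\lam k_j$, so that $Q_j=\delta_j\big((\lam-\lam^{-1})k_j+\delta_j\big)$. If $Q_j$ and $Q_{j+1}$ stay bounded as $k_j\to\infty$, then $\delta_j,\delta_{j+1}=O(1/k_j)$ and
\be\label{det}
k_{j+1}^2-k_jk_{j+2}=k_{j+1}\delta_j-k_j\delta_{j+1}=\frac{\lam Q_j-\lam^{-1}Q_{j+1}}{\lam-\lam^{-1}}+o(1).
\ee

\begin{lemma}\label{Lemma, cut}
Let $D=(\theta+4)\beta$.
\begin{enumerate}[(a)]
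\item If $(a,\beta)\in\mcal E$, then $\lam\geq2$ and there is an infinite chain with $Q_j=D$ for all large $j$.
\item If $(a,\beta)\notin\mcal E$, then there is $c_0=c_0(a,\beta)>0$ such that every infinite chain contains infinitely many links with $|Q_j-D|\geq2c_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In case (i) of Definition \ref{Def, E}, take the powers of $m$. In case (ii), start from $k,k'$ and use $k_{j+2}=nk_{j+1}-k_j$. This sequence increases and preserves $Q$. So $\delta_j\to0$, and its consecutive terms are eventually links.

(b) Suppose $|Q_j-D|<2c_0$ for all large $j$. By (\ref{det}), the integer $k_{j+1}^2-k_jk_{j+2}$ is eventually within $C(a)c_0$ of $D$. Choose $c_0$ so that $C(a)c_0<\operatorname{dist}(D,\m Z\setminus\{D\})$. Then $D\in\m Z$, and $k_{j+1}^2-k_jk_{j+2}=D$ for large $j$. Subtracting two consecutive identities shows that $(k_j+k_{j+2})/k_{j+1}$ is eventually constant. Its limit is $\theta$. Hence $\theta\in\m Q$, and for large $j$,
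\[
k_j+k_{j+2}=\theta k_{j+1},\qquad Q_j=D .
\]
If $D=0$, then $k_{j+1}=\lam k_j$ for large $j$, which forces $\lam\in\m Z$. If $D\neq0$, let $b$ be the denominator of $\theta$. By induction on $n$, the recurrence shows that $b^n$ divides $k_j$ for all large $j$. Then $b^n$ divides $D$ for every $n$, so $b=1$. In both cases $(a,\beta)\in\mcal E$, a contradiction.
\end{proof}

\begin{lemma}\label{Lemma, tight}
If $s_a<1$, then there is $c_1>0$ such that only finitely many pairs of consecutive links satisfy $|Q_j|,|Q_{j+1}|<c_1$.
\end{lemma}
\begin{proof}
We have $\lam=1+6/(\sqrt{12a-3}-3)$. The irrationality exponent is invariant under rational translations, nonzero rational multiples and inversion \cite[Proposition 3.4]{YZ}. So $\lam$ is irrational and $\mu(\lam)<3$. If $c_1$ is small and $k_j$ is large, then (\ref{det}) gives $k_{j+1}^2=k_jk_{j+2}$. The denominator $b$ of $k_{j+1}/k_j$ then satisfies $b^2\mid k_j$. Therefore
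\[
k_j^{-3/2}\leq b^{-3}\ls|\lam-k_{j+1}/k_j|\ls k_j^{-2},
\]
which bounds $k_j$.
\end{proof}

\section{A priori estimate and reduction to the chains}\label{Sec, est}

Throughout Sections \ref{Sec, est}--\ref{Sec, blowup}, solutions are smooth. The notation $\ell^2(\geq K)$ refers to the modes with $\la p\ra\geq K$. Define
\[
\rho(K)=\Big(\sum_{\la p\ra\geq K}|w_p|^2+|F_p|^2\Big)^{1/2},\qquad M=\sup_{K\geq1}K^{1/2}\rho(K),\qquad \|w\|_*=\sup_{K\geq1}K^{1/2}\|w\|_{\ell^2(\geq K)} .
\]
The last norm is that of the Besov space $B^{1/2}_{2,\infty}$, and $\|w\|_*\ls\sup_p\la p\ra|w_p|$. The first estimate gains half a derivative over the conserved $L^2$ norm, for every $a>1$.

\begin{proposition}\label{Prop, apriori}
Suppose $T+\|w(0)\|_{L^2}+|\beta|+\|F\|_{H^1}\leq A$ on $[0,T]$. Then, with $C=C(a,c,A)$,
\[
M(t)^2\leq C\Big(\|w(0)\|_{H^{1/2}}^2+\sup_{[0,T]}\|F\|_{H^1}^2+t\Big),\qquad 0\leq t\leq T .
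\]
\end{proposition}

The second estimate removes every interaction outside the links.

\begin{proposition}\label{Prop, reduction}
Let $A\geq1$, and suppose $M\leq A$ and $|\beta|\leq A$. There are $\eps>0$ and maps $w\mapsto\wt w$ and $(w,F,\beta)\mapsto E$, which preserve real-valuedness, such that
\be\label{reduced}
\D\wt w_p=\sum_{\text{\rm near-resonant}}n_{pqr}\,\wt w_q\wt w_r+E_p+F_p
\ee
and
\be\label{red bounds}
|\wt w_p-w_p|\ls\la p\ra^{-1}\rho(\eps\la p\ra),\qquad |E_p|\ls\la p\ra^{-1/2}\rho(\eps\la p\ra).
\ee
Moreover, there is $\varepsilon_0>0$ such that any two solutions with the same $\beta$ and with $M,M'\leq\varepsilon_0$ satisfy
\be\label{Lip}
\sup_p\la p\ra|E_p-E'_p|\ls\sup_p\la p\ra|\wt w_p-\wt w'_p|+\|F-F'\|_* .
\ee
All constants depend only on $a,c,A$.
\end{proposition}

In particular, the variables $z_p=\la p\ra\wt w_p$ satisfy $|z_p-\la p\ra w_p|\ls\la p\ra^{-1/2}$ and
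\be\label{z eq}
|z_p|\ls\la p\ra^{1/2},\qquad \D z_p=\sum_{\text{near-resonant}}\nu_{pqr}z_qz_r+\la p\ra F_p+O(1),
\ee
with bounded constant coefficients $\nu_{pqr}$.

\begin{corollary}\label{Cor, cont}
Let $s>\frac12$. In the setting of Proposition \ref{Prop, reduction}, suppose also that $\|F\|_{H^s}$ is bounded. Then
\be\label{Hs}
1+\|\wt w\|_{H^s}\sim1+\|w\|_{H^s},\qquad\|E\|_{H^s}\ls1+\|w\|_{H^s},
\ee
and $1+\|w(t)\|_{H^s}\ls(1+\|w(t_0)\|_{H^s})\exp\big(C\int_{t_0}^t(1+\sup_p|z_p|)\big)$ for $t\ge t_0$. Hence a smooth solution can be continued as long as $\sup_p|z_p|$ is bounded.
\end{corollary}
\begin{proof}
For $\sigma>0$ we have $\sum_k\la k\ra^{2\sigma-1}\rho(\eps\la k\ra)^2\ls\|w\|_{H^\sigma}^2+\|F\|_{H^\sigma}^2$. With $\sigma=s$, this bounds $E$. With $\sigma=s-\frac12$, it gives $\|\wt w-w\|_{H^s}\ls1+\|w\|_{H^{s-1/2}}$, and (\ref{Hs}) follows by interpolation with $L^2$. The sum in (\ref{reduced}) has $H^s$ norm $\ls\sup_p|z_p|\,\|\wt w\|_{H^s}$. Now apply Gronwall's inequality and Lemma \ref{Lemma, local}.
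\end{proof}

\section{Proofs of the estimates}\label{Sec, proofs}

\subsection{Idea of the proof}
Because $a>1$, a resonance lets the wave $v_k$ decay into $v_{k'}$ and $u_\ell$. By (\ref{link terms}), this conserves $k|v_k|^2+k'|v_{k'}|^2$, and the growth of $u_\ell$ is tied to that of $v_{k'}$. These relations lead to Proposition \ref{Prop, apriori}. Waves at frequency $K$ then have amplitude $O(K^{-1/2})$, and the other interactions force them by $O(K^{-1})$ after differentiation by parts. The size $K^{-1}$ is exactly the one at which a link evolves on a time scale of order one, so no logarithm may be lost. The only divergent sum at this regularity is the contribution of two very high frequencies to $uv_x$. We remove it first.

\subsection{Auxiliary results}
In this subsection $\rho(1)+|\beta|\leq A$, and constants depend on $a,c,A$ but not on $M$. Put $\bar M=1+M$ and $W_k=\sum_{k_p=k}|w_p|$. Since $\rho(K)\leq\min\{A,MK^{-1/2}\}$, the sums over dyadic $K$ satisfy
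\be\label{sums}
\sum_KK^{1/4}\rho(K)\ls\bar M^{1/2},\qquad\sum_KK\rho(K)^3\ls\bar M^2 .
\ee
By H\"older's and Young's inequalities, $\|W\|_{\ell^{4/3}}\ls\bar M^{1/2}$ and $\|W*W\|_{\ell^2}\ls\bar M$.

\begin{lemma}\label{Lemma, corrector}
Let $C_0=C_0(a,A)$ be large. For each $K\geq1$ there is a sequence $y^K$, supported on the $v$-modes and depending only on $w$, with the following properties. Write $w^K=w-y^K$ and $K_p=\max\{K,\la p\ra\}$.
\begin{enumerate}[(a)]
\item $|y^K_p|\ls K_p^{-2}\rho(K_p)^2$. Hence $\|y^K\|_{\ell^2}\ls K^{-3/2}\rho(K)^2$, and $\|w^K\|_{\ell^2(\geq L)}\ls\rho(L)$ for all $L$.
\item $\D w^K_p=\sum'n_{pqr}w_qw_r+F_p+O\big(\bar MK_p^{-1}\rho(K_p)\big)$. When $p$ is a $v$-mode, $\sum'$ omits the terms whose $v$-input has a frequency of modulus greater than $C_0K_p$. All remaining coefficients are $O(K_p)$.
\item $\|K_p^{-1}\D w^K_p\|_{\ell^2_p}\ls\bar M$.
\end{enumerate}
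\end{lemma}
\begin{proof}
For the $v$-mode $p$ of frequency $k$, define
\[
\mcal N^K(u,h)_p=-3i\sum_{|k'|>C_0K_p}k'u_{k-k'}h_{k'},\qquad \mcal B^K(u,h)_p=-3\sum_{|k'|>C_0K_p}\frac{k'}{H}\,u_{k-k'}h_{k'} .
\]
Here $|k-k'|\sim|k'|$ and $|H|\sim|k'|^3$. Let $\|h\|_{-1}=\|\la k\ra^{-1}h_k\|_{\ell^2}$. By the Cauchy--Schwarz inequality,
\be\label{B bound}
|\mcal B^K(u,h)_p|\leq C(a)\,\|u\|_{\ell^2(\geq K_p)}\min\Big\{\frac{\|h\|_{\ell^2(\geq K_p)}}{(C_0K_p)^2},\ \frac{\|h\|_{-1}}{C_0K_p}\Big\},
\ee
and likewise with the roles of $u$ and $h$ exchanged. So for large $C_0$, the map $h\mapsto\mcal B^1(u,h)$ has norm at most $\frac12$ on every $\ell^2(\geq L)$ and for the norm $\|\cdot\|_{-1}$. The equation
\[
v=v^\sharp+\mcal B^1(u,v^\sharp)
\]
therefore has a unique solution, given by a Neumann series, and $\|v^\sharp\|_{\ell^2(\geq L)}\leq2\rho(L)$. We set $y^K=\mcal B^K(u,v^\sharp)$, so that $v^\sharp=v-y^1$. Part (a) follows from (\ref{B bound}).

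By (\ref{dbp}),
\[
\D y^K=\mcal N^K(u,v)-\mcal N^K(u,y^1)+\mcal B^K(\D u,v^\sharp)+\mcal B^K(u,\D v^\sharp)+\text{mean term}.
\]
The second term is $O(K_p^{-1/2}\rho(K_p)^3)$ by (a), and the mean term is $O(K_p^{-1}\rho(K_p)^2)$. Also $\|\D u\|_{-1}\ls\|W*W\|_{\ell^2}+A\ls\bar M$. Thus
\be\label{Dy}
\D y^K_p=\mcal N^K(u,v)_p+\mcal B^K(u,\D v^\sharp)_p+O\big(\bar MK_p^{-1}\rho(K_p)\big).
\ee
Take $K=1$ and subtract from (\ref{Fourier}). This gives
\[
|\D v^\sharp_p+\mcal B^1(u,\D v^\sharp)_p|\ls\la p\ra(W*W)_k+|F_p|+\bar M\la p\ra^{-1},
\]
so $\|\D v^\sharp\|_{-1}\ls\bar M$. Inserting this in (\ref{Dy}) proves (b), and (c) follows from (b).
\end{proof}

\subsection{Proof of Proposition \ref{Prop, apriori}}
The nonlinear terms cancel in $\frac d{dt}\int(u-\beta)^2+\frac c3v^2\,dx$. Hence $\rho(1)\ls\|w(0)\|_{L^2}+\sup\|F\|_{L^2}$, and Lemma \ref{Lemma, corrector} applies with a larger $A$.

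For $R\geq1$, let $\kappa(r)=R/(R+r)$ and
\[
m_v(k)=|k|\kappa(|k|),\qquad m_u(\ell)=\frac{3\lam|\ell|}{c(\lam-1)^2}\Big[\kappa\Big(\frac{|\ell|}{\lam-1}\Big)-\kappa\Big(\frac{\lam|\ell|}{\lam-1}\Big)\Big].
\]
Uniformly in $R$, these weights are nonnegative, Lipschitz, vanish at the origin, and are $\gs R$ at frequencies of modulus at least $R/2$. So $I_R=\sum_pm_p|w_p|^2$ satisfies
\be\label{I_R}
I_R\ls\|w\|_{H^{1/2}}^2,\qquad M^2\ls\rho(1)^2+\|F\|_{H^1}^2+\sup_RI_R .
\ee
By (\ref{Fourier}), $\frac d{dt}I_R=-i\sum S\,w_pw_qw_r+O(1)$. The sum is over frequencies adding up to zero, and the $O(1)$ comes from the force. For the $uvv$ and $uuu$ terms respectively,
\[
S=3k_2m_v(k_1)+3k_1m_v(k_2)+c\,\ell\,m_u(\ell),\qquad S=-2a\sum_{i=1}^3\ell_im_u(\ell_i).
\]
Regard $S$ as a function of real frequencies. Its gradient is $O(N)$. The first symbol vanishes on the line $\ell=0$. By the choice of $m_u$, it also vanishes on the lines $k_2=-\lam k_1$ and $k_1=-\lam k_2$. The second symbol vanishes on the lines $\ell_i=0$. Since $\max\{|\ell|,d\}\sim N$, we get from (\ref{size H})
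\[
|S|\ls N\min\{|\ell|,d\}\sim|\ell|d\sim|H|/N .
\]
We set $S/H=0$ when $H=0$ and define, with $K$ dyadic,
\[
\mcal C=\sum_K\ \sum_{K\leq N<2K}\frac SH\,w^K_pw^K_qw^K_r .
\]
In each triad of the inner sum, two frequencies have modulus at least $K/2$. Write $\rho_K=\rho(K/2)$. Then $|\mcal C|\ls\sum_KK^{-1/2}\rho(1)\rho_K^2\ls\rho(1)^2$. Apart from the force, $\frac d{dt}(I_R+\mcal C)$ consists of three kinds of terms.
\begin{itemize}
\item The differences $S(w_p^Kw_q^Kw_r^K-w_pw_qw_r)$. Here $|S|\ls K^2$ and one factor is $y^K=O(K^{-2}\rho_K^2)$. The sum over the other two factors is $O(K\rho_K)$. The total is $O(K\rho_K^3)$.
\item The mean terms. Since $|SH'/H|\ls1$, they contribute $O(K^{1/2}\rho_K^2)=O(\bar M^2K^{-1/2})$.
\item The derivative terms. By Lemma \ref{Lemma, corrector} and Young's inequality, they are bounded by a constant times
\[
K^{-1}\|\D w^K\|_{\ell^2(\la p\ra\ls K)}\|w^K\|_{\ell^{4/3}}\|w^K\|_{\ell^{4/3}(K/2\le\la p\ra\ls K)}\ls\bar M^{3/2}K^{1/4}\rho_K .
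\]
\end{itemize}
Summing with (\ref{sums}) gives $|\frac d{dt}(I_R+\mcal C)|\ls1+M^2$, uniformly in $R$. The proposition follows from (\ref{I_R}) and Gronwall's inequality. \qed

\subsection{Proof of Proposition \ref{Prop, reduction}}
Constants may now depend on the bound for $M$. Fix $p$, and let $k=k_p$ and $K=\la p\ra$. Let $\delta=\delta(a)$ be small, and call a mode $q$ \emph{low} if $\la q\ra<\delta K$. Put $\rho_*=\rho(\delta K/2)$, so that $\rho_*\ls K^{-1/2}$. We call an expression \emph{admissible} if it has the form
\[
\D_pb+E\qquad\text{with}\qquad|b|\ls K^{-1}\rho_*,\quad|E|\ls K^{-1/2}\rho_* .
\]
In particular, $O(\rho_*^2)$ is admissible. By Lemma \ref{Lemma, corrector}, $\D w_p$ equals $\sum'n\,w_qw_r+F_p$ up to admissible terms. The same lemma and the bound $(W*W)_{k_r}\ls\rho(\la r\ra/2)$ give
\be\label{pointwise}
|\D w^K_r|\ls K\rho_*\qquad\text{if }\delta K\leq\la r\ra\ls K .
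\ee
We show that the terms of $\sum'$ which are not near-resonant have an admissible sum.

\medskip\noindent{\bf Case 1.} $p$ is a $u$-mode and $N>C_0K$. Replacing $w$ by $w^1$ costs $O(K^{-1/2}\rho_*^3)$. We have $|n/H|\ls N^{-2}$ and $|H'|\ls K$. In (\ref{dbp}), the boundary and mean terms are $O(K^{-1}\rho_*^2)$. The derivative terms are $O(K^{-1}\rho_*)$ by Lemma \ref{Lemma, corrector}(c) for $w^1$.

\medskip
In the remaining cases all frequencies, and $n$, are $O(K)$. We replace $w$ by $w^K$ at the cost $O(K\|y^K\|_{\ell^2})=O(K^{-1/2}\rho_*^2)$ and apply (\ref{dbp}).

\medskip\noindent{\bf Case 2.} Neither input is low. Then $|n/H|\ls(Kd)^{-1}$. We have $\sum_qd^{-2}\ls1$: for $uvv$ triads, $d\geq\eta$, and $k_1+\lam k_2$ and $k_2+\lam k_1$ run through arithmetic progressions; for $uuu$ triads, $d\sim K$. The boundary term is $O(K^{-1}\rho_*^2)$. By (\ref{pointwise}) and the Cauchy--Schwarz inequality, the derivative and mean terms are $O(\rho_*^2)$.

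\medskip\noindent{\bf Case 3.} The input $q$ is a low $v$-mode. The $u$-mode of the triad is $p$ or $r$, so $|H|\sim K^3$ and $|n/H|\ls K^{-2}$. The boundary term, the mean term and the term with $\D w^K_q$ are $O(K^{-1}\rho_*)$. By (\ref{pointwise}), the term with $\D w^K_r$ is $O(K^{-2}\cdot K^{1/2}\cdot K\rho_*)=O(K^{-1/2}\rho_*)$.

\medskip\noindent{\bf Case 4.} The input $q$ is a low $u$-mode, of frequency $\ell$. Then $r$ has the same type as $p$, and $|n/H|\ls(K|\ell|)^{-1}$. The boundary term, the mean term and the term with $\D u_\ell$ are $O(K^{-1}\rho_*)$. It remains to treat
\[
-\sum_\ell\frac n{iH}\,u_\ell\,\D w^K_r .
\]
Insert Lemma \ref{Lemma, corrector}(b) for the mode $r$, with inputs $q',r'$ and coefficients $n'=O(K)$. Note that $\sum|u_\ell|/|\ell|\ls1$. The force and the error term contribute $O(K^{-1}\rho_*)$. The terms in which neither $q'$ nor $r'$ is low contribute $O(\rho_*^2)$. We are left with
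\[
\sum_{q,\,q'\text{ low}}\sigma\,u_\ell w_{q'}w_{r'},\qquad\sigma=-\frac{nn'}{iH}=O(|\ell|^{-1}).
\]
Its resonance function is $H_3=\phi_q+\phi_{q'}+\phi_{r'}-\phi_p$.
\begin{itemize}
\item {\bf Case 4.1.} $q'$ is not the $u$-mode of frequency $-\ell$. If $q'$ is a $v$-mode, then $r'$ and $p$ have different types, and $|H_3|\sim K^3$. If $q'$ is a $u$-mode of frequency $\ell'$, then
\[
H_3=-3\alpha k^2(\ell+\ell')(1+O(\delta))\qquad\text{with }\alpha\in\{a,1\}.
\]
In both situations $|H_3|\gs K^2\la\ell+k_{q'}\ra$, so $\sigma/H_3$ has norm $O(K^{-2})$ in $\ell^2_{q,q'}$. Replace $w$ by $w^K$, at the cost $O(K^{-3/2}\rho_*^2)$, and differentiate by parts again. The boundary term is $O(K^{-2}\rho_*)$. The mean and derivative terms are $O(K^{-1}\rho_*)$, by Lemma \ref{Lemma, corrector}(c) and (\ref{pointwise}).
\item {\bf Case 4.2.} $q'$ is the $u$-mode of frequency $-\ell$, so $r'=p$. If $p$ is a $u$-mode, then $nn'/H=12a/\ell$. If $p$ is a $v$-mode, then
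\[
\frac{nn'}H=\frac{9k(k-\ell)}{\ell\,[3k(k-\ell)-(a-1)\ell^2]}=\frac3\ell+O(K^{-1}).
\]
The range of $\ell$ is symmetric, so $\sum\ell^{-1}u_\ell u_{-\ell}=0$. The remainder is $O(K^{-1}\rho_*)$.
\end{itemize}

Define $\wt w_p$ by subtracting all the terms $b$ from $w_p$. This gives the first bound in (\ref{red bounds}). In the at most two near-resonant terms we replace $w$ by $\wt w$, at the cost $O(\rho(\eps K)^2)$ for a small $\eps$. This proves (\ref{reduced}) and (\ref{red bounds}). The construction commutes with the symmetry $w_k\mapsto\overline{w_{-k}}$.

For (\ref{Lip}), eliminate all time derivatives by the equation. Then $\wt w$ and $E$ are convergent series of polynomials in $w,F,v^\sharp,\D v^\sharp$, and the last two are Neumann series in $w,F$. These formulas make sense for complex rapidly decreasing sequences, and our bounds did not use real-valuedness. Hence $\la p\ra(\wt w_p-w_p)$ and $\la p\ra E_p$ are holomorphic along complex lines and bounded, uniformly in $p$, on the ball $\|w\|_*+\|F\|_*\leq1$. By Cauchy's estimate they are uniformly Lipschitz on half of this ball. The first vanishes to second order at $w=0$, so its Lipschitz constant on $\|w\|_*\leq\varepsilon_0$ is $O(\varepsilon_0)$. For small $\varepsilon_0$ this gives $\|w-w'\|_*\ls\sup_p\la p\ra|\wt w_p-\wt w_p'|$, and (\ref{Lip}) follows. \qed

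\section{Proof of Theorem \ref{Thm, global}}\label{Sec, global}

In this section and the next, it suffices to consider modes of nonnegative frequency.

\begin{proposition}\label{Prop, no escape}
Suppose $(a,\beta(T))\notin\mcal E$, and suppose that $M,|\beta|,|\beta'|,\|F\|_{H^1}\leq A$ on $[0,T)$. There is $t_0\in[0,T)$, depending only on $a,c,A,T$ and $\beta(T)$, with the following property. If
\[
\la p\ra|w_p(t_0)|\leq\tfrac14\qquad\text{for all }\la p\ra\geq K_1,
\]
then $\sup_p|z_p|$ is bounded on $[t_0,T)$ by a constant depending only on these parameters and $K_1$.
\end{proposition}
\begin{proof}
Let $c_0$ be given by Lemma \ref{Lemma, cut}(b) for $\beta(T)$. Take $t_0$ so close to $T$ that $(\theta+4)|\beta(t)-\beta(T)|\leq c_0$ on $[t_0,T]$. For large $K\geq K_1$, we have $|z_p(t_0)|\leq\frac12$ whenever $\la p\ra\geq K$.

Only finitely many chains contain a mode with $\la p\ra<K$. In each infinite one, choose a link $(k,k')$ which lies beyond all such modes and satisfies $|Q(k,k')-(\theta+4)\beta(T)|\geq2c_0$. Call it a \emph{cut}. Let $\mcal L$ consist of the following modes:
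\begin{itemize}
\item all modes with $\la p\ra<K$;
\item all modes of the finite chains just considered;
\item in each of the infinite chains just considered, the modes of all links before the cut, together with $v_k$.
\end{itemize}
The set $\mcal L$ is finite, so $z_p$ is bounded on it by (\ref{z eq}).

Suppose that $\sup_{p\notin\mcal L}|z_p|\leq1$ on $[t_0,t]$, and let $p\notin\mcal L$. Every near-resonant term for $p$ has both inputs outside $\mcal L$, and is $O(1)$, with one exception. If $p$ is the mode $u_\ell$ or $v_{k'}$ of a cut, one term contains $r=v_k$ or its conjugate, together with the third mode $q\notin\mcal L$ of the cut. By (\ref{z eq}),
\[
|z_r|\ls k^{1/2},\qquad|\D z_r|\ls k,\qquad|z_q|\leq1,\qquad|\D z_q|\ls k^{1/2}.
\]
In Duhamel's formula this term carries a factor $e^{\pm i\Phi}$, where $\Phi'$ is the phase (\ref{link phase}). We have $|\Phi'|\gs c_0k$ and $|\Phi''|\ls k$. One integration by parts bounds its contribution by
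\[
C\frac{k^{1/2}}k+C(T-t_0)\frac{k+k^{1/2}k^{1/2}+k^{1/2}}{k}\ls K^{-1/2}+(T-t_0).
\]
Therefore
\[
\sup_{p\notin\mcal L}|z_p(t)|\leq\tfrac12+CK^{-1/2}+C(T-t_0),
\]
where $C$ is independent of $K$ and $t_0$. Fix $t_0$ with $C(T-t_0)\leq\frac18$, and then $K$ with $CK^{-1/2}\leq\frac18$. A continuity argument completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm, global}]
Suppose $T<\infty$ and $(a,\beta(T))\notin\mcal E$. By Proposition \ref{Prop, apriori}, $M$ is bounded on $[0,T)$. Since $w(t_0)$ is smooth, Proposition \ref{Prop, no escape} applies with some $K_1$. By Corollary \ref{Cor, cont}, the solution extends beyond $T$, a contradiction.
\end{proof}

\section{Sharpness of the exceptional set}\label{Sec, blowup}

\subsection{Idea of the proof}
We prove Theorem \ref{Thm, blowup} by exciting the links of an infinite resonant chain one at a time. The mean of $f$ lets us prescribe $\beta(t)$. A small and rapid oscillation of $\beta$ switches on the $j$th link and switches off its neighbors. The wave $v_{k_j}$ is then unstable and passes part of its energy to $v_{k_{j+1}}$. The growth rates tend to infinity more slowly than any power of $k_j$. This is fast enough for the total time to be finite, and slow enough for the force to be smooth. The errors in (\ref{reduced}) are much larger than any seed that a smooth force can supply, and they could in principle suppress the instability. We rule this out by comparing two solutions.

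\subsection{Setting}
Let $k_0<k_1<\cdots$ be the chain given by Lemma \ref{Lemma, cut}(a) for $\beta_*$. Put $\ell_j=k_{j+1}-k_j$ and $\gamma_j=(\ell_{j+1}/\ell_j)^{1/2}$. Then $\ell_j\sim k_j\sim\lam^j$ and $\gamma_j^2\to\lam\geq2$. Let $\check w_p=\wt w_p\exp(-i\int_0^t\omega_p)$ and
\[
X_j=\sqrt{3c\,\ell_jk_j}\;\check v_{k_j},\qquad Y_j=-3i\sqrt{k_jk_{j+1}}\;\check u_{\ell_j}.
\]
For modes outside the chain we use $\la p\ra\check w_p$. All of these quantities are called \emph{coordinates}. Each has modulus comparable to the corresponding $|z_p|$. By (\ref{link terms}) and (\ref{reduced}),
\be\label{shell}
\begin{split}
\dot X_j&=\gamma_{j-1}e^{i\Phi_{j-1}}X_{j-1}Y_{j-1}-\gamma_j^{-1}e^{-i\Phi_j}\overline{Y_j}X_{j+1}+O(1),\\
\dot Y_j&=\gamma_j^{-1}e^{-i\Phi_j}\overline{X_j}X_{j+1}+O(1).
\end{split}
\ee
The first term is absent for $j=0$, and the $O(1)$ terms come from $E$ and $F$. By (\ref{link phase}), for all large $j$,
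\[
\Phi_j=\ell_jb(t),\qquad b(t)=(6a-3)\int_0^t(\beta_*-\beta).
\]
We prescribe $b$ by taking the mean of $f$ equal to $-b''/(6a-3)$. The parameters of the construction are
\[
\zeta_j=e^{\sqrt j},\qquad T_j=\frac{j^3}{\zeta_j},\qquad L_j=\lfloor j^{3/4}\rfloor,\qquad\Gamma_j=\lam^{L_j}\zeta_j^4 .
\]
At stage $j$, the \emph{allowed size} of $X_i$ and $Y_i$ with $i<j$ is $2\zeta_i$. The allowed size of every other coordinate except $X_j$ is $1$. The inductive statement is
\begin{itemize}
\item[$(S_j)$] $\big||X_j|-\zeta_j\big|\leq1$, and every other coordinate is at most $1-\frac1j$ times its allowed size.
\end{itemize}

We start at $t_J=0$, for a large $J$, with
\[
u_0=\beta_*,\qquad v_0=2\zeta_J(3c\,\ell_Jk_J)^{-1/2}\cos k_Jx .
\]
As $J\to\infty$, $\|v_0\|_{H^s}\to0$ for every $s<1$. By (\ref{red bounds}), $(S_J)$ holds at $t_J$. All forces and means considered below satisfy, on stage $j$,
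\be\label{force}
|\beta-\beta_*|+\|f\|_{C^n_{x,t}}\leq C_n\lam^{-j/2}\qquad\text{for every }n,
\ee
and the total time is at most $\sum_{j\geq J}T_j$, which tends to $0$. So for large $J$, Proposition \ref{Prop, apriori} gives $M\leq\varepsilon_0$ throughout. All of Proposition \ref{Prop, reduction} then applies with constants independent of $j$ and $J$.

\begin{lemma}\label{Lemma, stage}
Let $J$ be large and $j\geq J$. Suppose that the solution has been constructed up to $t_j$, with $(S_j)$ and $\beta=\beta_*$ at $t_j$. Then it can be continued to a time $t_{j+1}\in(t_j,t_j+T_j]$ at which $(S_{j+1})$ holds. On $[t_j,t_{j+1}]$, the force is smooth and (\ref{force}) holds. Near both endpoints, $f=0$ and $\beta=\beta_*$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{Thm, blowup}]
Iterate Lemma \ref{Lemma, stage} and let $T=\lim t_j\leq\sum_{j\geq J}T_j$. By (\ref{force}), $f$ extends smoothly by zero to $t\geq T$, and $\beta(T)=\beta_*$. The smallness statements hold for large $J$. Finally, $(S_j)$ and (\ref{red bounds}) give $\|v_x(t_j)\|_{L^1}\gs k_j|v_{k_j}(t_j)|\gs\zeta_j\to\infty$.
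\end{proof}

\subsection{Proof of Lemma \ref{Lemma, stage}}
Write $\zeta=\zeta_j$ and $\Gamma=\Gamma_j$. The symbol $o(1)$ refers to $j\to\infty$. The coordinates $X_j,Y_j,X_{j+1}$ are called \emph{active}, and the others \emph{passive}. Put $X=X_j$, $Y=Y_j$ and $Z=X_{j+1}/\gamma_j$.

\medskip\noindent{\bf Step 1. The force.}
Let $\psi$ be the inverse of the function $\psi\mapsto\psi+\frac12\sin\psi$. All its derivatives of positive order are bounded. Fix a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. Define
\[
\ell_jb(t)=\psi\Big(\sigma+\Gamma\int_{t_j}^t\chi\big(\Gamma(t'-t_j)\big)\big[1-\chi\big(\Gamma(t'-t^*)\big)\big]\,dt'\Big),
\]
where the constant $\sigma$ makes $b$ continuous at $t_j$. The stage will end at $t_{j+1}=t^*+\Gamma^{-1}$. The time $t^*$ is chosen in Step 4. It has no influence before $t^*$, so until Step 4 the reader may take $t^*=\infty$.

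Outside two intervals of length $\Gamma^{-1}$, we have $\Gamma\,dt=(1+\frac12\cos\psi)\,d\psi$ with $\psi=\ell_jb$, and $\Phi_i=(\ell_i/\ell_j)\psi$. For $i\geq j-L_j$ and $i\neq j$, the ratio $\ell_i/\ell_j$ is $\gs\lam^{-L_j}$ and bounded away from $1$. Integrating in $\psi$ gives
\be\label{average}
\Big|\int_{t'}^{t''}\big(e^{i\Phi_i}-\tfrac14\delta_{ij}\big)\,dt\Big|\ls\zeta^{-4}\qquad\text{for all }i\geq j-L_j
\ee
on every subinterval of the stage. Here $\delta_{ij}$ is the Kronecker symbol.

We consider two choices for the remaining part of $f$. The first is zero. The second, called the \emph{kick}, is supported on the frequencies $\pm\ell_j$ and adds
\[
e^{-j^2}\zeta^2\chi'\big(\zeta^2(t-t_j)\big)
\]
to $\dot Y$. The $n$th derivative of $b$ is $O_n(\Gamma^n/\ell_j)$ for $n\geq1$, and $\Gamma=e^{O(j^{3/4})}$. The space-time derivatives of order $n$ of the kick are $O(e^{-j^2+C_nj})$. So (\ref{force}) holds for both choices.

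\medskip\noindent{\bf Step 2. Only one link acts.}
Suppose that, on some initial part of $[t_j,t_j+T_j]$, the passive coordinates are within their allowed sizes and $|X|,|Y|,|Z|\leq2\zeta$. Then every coordinate is $O(\zeta)$ and has derivative $O(\zeta^2)$. We estimate the time integrals of the terms in the equations.
\begin{itemize}
\item For a link $i\geq j-L_j$, integration by parts and (\ref{average}) replace $e^{\pm i\Phi_i}$ by $\frac14\delta_{ij}$. The error is $O(\zeta^{-4}(\zeta^2+\zeta^3T_j))=O(j^3\zeta^{-2})$.
\item A link $i<j-L_j$ contributes $O(\zeta_i^2T_j)=O(\zeta_i\,j^3e^{-j^{1/4}/3})$.
\item The links of other chains and the $O(1)$ terms contribute $O(T_j)$.
\end{itemize}
So each passive coordinate changes by at most $j^{-3}$ times its allowed size.

Use the time $\tau=\zeta(t-t_j)/4\leq j^3$, and put $\varepsilon_j=j^3/\zeta$. Define $x,y,z$ by integrating $-\overline YZ/\zeta^2$, $\overline XZ/\zeta^2$ and $XY/\zeta^2$ with respect to $\tau$, starting from the values of $(X,Y,Z)/\zeta$ at $t_j$. By the estimates above, $(x,y,z)=(X,Y,Z)/\zeta+O(\zeta^{-1})$. Therefore
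\be\label{triad}
x'=-\bar yz+O(\zeta^{-1}),\qquad y'=\bar xz+O(\zeta^{-1}),\qquad z'=xy+O(\zeta^{-1}).
\ee
Together with $(S_j)$, this gives
\be\label{MR}
|x|^2+|z|^2=1+O(\varepsilon_j),\qquad|y|^2=|z|^2+O(\varepsilon_j).
\ee
Hence $|X|,|Y|,|Z|\leq(1+o(1))\zeta$, and all the assumed bounds have been improved. By continuity and Corollary \ref{Cor, cont}, the solution exists and satisfies these estimates throughout the stage, for either choice of the force.

\medskip\noindent{\bf Step 3. The instability starts.}
We claim that there is $\delta>0$, independent of $j$, such that for at least one of the two choices, $|Z|$ reaches $\delta\zeta$ by the time $t_j+T_j/2$.

Suppose not. By (\ref{MR}), both solutions satisfy $|Y|,|Z|\leq2\delta\zeta$ up to that time. Let $h$ be the coordinates of the kicked solution minus those of the unkicked one, and let $\|h\|$ be the supremum of their moduli. The two solutions have the same $\beta$, so (\ref{Lip}) applies. The term $\|F-F'\|_*$ in (\ref{Lip}) is only $O(k_j^{-1/2})$ times the direct contribution of the kick to $\dot Y$. By Gronwall's inequality, at the end $t^0=t_j+\zeta^{-2}$ of the kick,
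\be\label{seed}
h_Y=(1+o(1))e^{-j^2},\qquad\text{and all other components of $h$ are }o(e^{-j^2})\text{, uniformly}.
\ee

After $t^0$ we have $\|\dot h\|\ls\zeta\|h\|$. Let $t^n=t^0+4n/\zeta$. On $[t^n,t^{n+1}]$, it follows that $\|h\|\leq C\|h(t^n)\|$, with $C$ independent of $\delta$. Repeat the three estimates of Step 2 for the difference on this interval. Relative to $\|h(t^n)\|$, the errors are $O(\zeta^{-3})$, $O(\zeta_{j-L_j}/\zeta)$ and $O(\zeta^{-1})$, all of which are $o(1)$.

Only the averaged link $j$ is left. Let $X$ refer to the unkicked solution, and put $\sigma_n=X(t^n)/|X(t^n)|$. By (\ref{triad}) and (\ref{MR}), $X=\zeta(\sigma_n+O(\delta))$ on $[t^n,t^{n+1}]$. Up to $O(\delta\zeta\|h\|)$, the differences of the products $XY$, $\overline XZ$ and $\overline YZ$ are $Xh_Y$, $\overline Xh_Z$ and $0$. So in the time $\tau$, and up to an integrated error $O(\delta)\|h(t^n)\|$,
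\[
h_Z'=\sigma_nh_Y,\qquad h_Y'=\overline{\sigma_n}h_Z,\qquad\text{and all other components are constant.}
\]
At the time $t^n$, let $\xi_n=|h_Z+\sigma_nh_Y|$. Let $\nu_n$ be the supremum of $|h_Z-\sigma_nh_Y|$ and the moduli of all components other than $h_Y,h_Z$. Since $\sigma_{n+1}=\sigma_n+O(\delta)$,
\[
\xi_{n+1}\geq e\,\xi_n-C\delta(\xi_n+\nu_n),\qquad\nu_{n+1}\leq\nu_n+C\delta(\xi_n+\nu_n).
\]
Fix $\delta$ small. Then $\nu_n\leq2\xi_n$ implies $\xi_{n+1}\geq2\xi_n$ and $\nu_{n+1}\leq2\xi_{n+1}$. By (\ref{seed}) this holds for $n=0$, so $\xi_n\geq2^{n-1}e^{-j^2}$. For $n=2j^2$ we still have $t^n\leq t_j+T_j/2$, while $\xi_n\geq\frac12(4/e)^{j^2}$. This contradicts $\xi_n\ls\zeta$ and proves the claim. We fix a choice of the force for which $|Z|$ reaches $\delta\zeta$.

\medskip\noindent{\bf Step 4. The transfer is completed.}
Let $I=|z|^2$ and $G=\operatorname{Re}(xy\bar z)$. By (\ref{triad}) and (\ref{MR}),
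\[
I'=2G+O(\varepsilon_j),\qquad G'=I(2-3I)+O(\varepsilon_j),\qquad G(0)=O(\varepsilon_j).
\]
As long as $I\leq\frac35$, we have $G'\geq\frac15I-C\varepsilon_j$. Hence $G\geq-Cj^3\varepsilon_j$, and $I$ can decrease by at most $Cj^6\varepsilon_j=o(1)$. By Step 3, $I$ reaches $\delta^2/2$ by the time $t_j+T_j/2$. From then on $I\geq\delta^2/4$ and $G'\geq\delta^2/30$. So $I$ reaches $\frac35$ after an additional $\tau$-time $O(\delta^{-1})$.

Since $\zeta_{j+1}^2/(\gamma_j\zeta_j)^2\to1/\lam\leq\frac12$, there is a first time $t^*\leq t_j+\frac34T_j$ at which $|X_{j+1}|=\zeta_{j+1}$. We have $t^*-t_j\gs\zeta^{-1}$, so the kick has ended by then. Use this $t^*$ in Step 1 and put $t_{j+1}=t^*+\Gamma^{-1}$.

During $[t^*,t_{j+1}]$, the coordinate $X_{j+1}$ changes by $O(\zeta^2/\Gamma)=o(1)$. By Step 2, $|X_j|,|Y_j|\leq(1+o(1))\zeta_j$, while their new allowed size is $2\zeta_j$. Each passive coordinate is at most $1-\frac1j+j^{-3}\leq1-\frac1{j+1}$ times its allowed size. Thus $(S_{j+1})$ holds. \qed

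\appendix
\section{Global well-posedness in $\mcal H^s$}\label{App}

We prove Theorem \ref{Thm, GWP}. Here $F=0$ and $\beta=0$, and $(a,0)\notin\mcal E$. By the symmetry $(x,t)\mapsto(-x,-t)$, it suffices to consider positive times. Let $w$ be the solution from Theorem \ref{Thm, YZ}(1), and suppose that its maximal lifespan $T$ is finite.

Approximate the data in $\mcal H^s$ by smooth data. The smooth solutions $w^n$ are global by Theorem \ref{Thm, global}. They belong to the uniqueness class of Theorem \ref{Thm, YZ}, so $w^n\to w$ in $C([0,t];\mcal H^s)$ for each $t<T$. Since $s>\frac12$, Proposition \ref{Prop, apriori} bounds $M$ on $[0,T]$ uniformly in $n$. It suffices to bound $\|w^n\|_{H^s}$ near $T$, uniformly in $n$. Then $w$ is bounded in $\mcal H^s$ and extends beyond $T$. Analytic dependence on the data follows by composing the local solution maps.

\medskip\noindent{\bf Case 1.} $s\geq1$. The time $t_0$ in Proposition \ref{Prop, no escape} is independent of $n$. The sequence $w^n(t_0)$ converges in $H^1$, so $K_1$ can be chosen independently of $n$. Proposition \ref{Prop, no escape} and Corollary \ref{Cor, cont} give the bound.

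\medskip\noindent{\bf Case 2.} $s_a<s<1$. We drop the index $n$. Call a link \emph{tight} if $|Q(k,k')|<c_1$. By Lemma \ref{Lemma, tight}, the tight links beyond a fixed frequency have no modes in common. On the modes of each such link $(k,k')$, put $\varpi_p=k^{2s}$ for the $u$-mode and $\varpi_p=\frac c3k^{2s}$ for the two $v$-modes. For all other modes put $\varpi_p=\la p\ra^{2s}$. Then $\mcal I=\sum_{k_p\geq0}\varpi_p|\wt w_p|^2\sim\|\wt w\|_{H^s}^2$, and we differentiate $\mcal I$ using (\ref{reduced}).
\begin{itemize}
\item The tight links beyond the fixed frequency contribute zero, by (\ref{link terms}) and $\ell+k-k'=0$. The finitely many other tight links contribute $O(1)$.
\item By (\ref{Hs}), the term $E$ contributes $O(1+\mcal I)$.
\item A link which is not tight contributes a cubic term with coefficient $O(k^{2s+1})$, and its phase (\ref{link phase}) has modulus $\gs k$. Differentiate by parts. By (\ref{z eq}), $|\D\wt w_p|\ls1$, so the derivative terms add up to $O(\mcal I)$. Since $|\wt w_p|\ls\la p\ra^{-1/2}$, the boundary terms add up to $O(\|\wt w\|_{H^{s-1/4}}^2)$, which has modulus at most $\frac12\mcal I+C$.
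\end{itemize}
Gronwall's inequality and (\ref{Hs}) bound $\|w\|_{H^s}$ on $[0,T]$ in terms of $\|w(0)\|_{H^s}$. \qed

\end{document}
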